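\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Constant Representation Functions Under Linear Forms and Tilings of the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L(x_1,\dots,x_h)=u_1x_1+\cdots+u_hx_h$ be a linear form in $h\ge2$ variables whose coefficients are positive integers with no common factor. For $A\subseteq\N$, let $r_A(n)$ be the number of solutions of $L(a_1,\dots,a_h)=n$ in $A$. When $A$ is a sparse random set, representation counts have Poisson fluctuations. In 1997, S\'ark\"ozy and S\'os asked for which forms an infinite set can have no fluctuation at all, so that $r_A$ is eventually constant. We answer this question for every form. Such a set exists if and only if $u_i=k^{e_i}$ for an integer $k\ge2$ and distinct exponents for which $\{e_1,\dots,e_h\}$ tiles $\Z$ by translations. The same criterion decides whether $r_A$ can be eventually periodic. We also show that the analogue of the Erd\H{o}s--Tur\'an conjecture is false for every binary form other than $x_1+x_2$.
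\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

When a linear form in $h$ variables is applied to a set of integers, one wants to know which values occur and how often. Jeong and Miller \cite{JM} answer both questions for a random subset of $\{0,\dots,N\}$ of density $p$. The image fills almost all of its range once $p$ is much larger than $N^{-(h-1)/h}$. As long as $p$ is much smaller than $N^{-(h-2)/(h-1)}$, the number of essentially distinct representations of a value is asymptotically Poisson. A Poisson count of bounded mean vanishes with probability bounded away from zero, which is why the random additive bases of Erd\H{o}s and Tetali \cite{ETe} need on the order of $\log n$ representations of $n$. This raises a basic question. Do these fluctuations come from the randomness, or does the form impose them on every set?

For $x_1+x_2$ some fluctuation is unavoidable. The number of ordered representations cannot be eventually constant, for reasons of parity, and Dirac \cite{Di} proved the same for unordered representations. Erd\H{o}s and Fuchs \cite{EF} showed that even the summatory function must oscillate; see \cite{YZ,GY,Ya} for recent work on the size of this oscillation for two or more summands. Erd\H{o}s and Tur\'an \cite{ET} conjectured that the count cannot even stay between two positive constants.

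Other forms behave differently. Moser \cite{Mo} observed that if $A$ consists of the integers whose digits in base $k^2$ are less than $k$, then every $n\ge0$ equals $a_1+ka_2$ for exactly one pair of elements of $A$. The same idea works for
\begin{equation}\label{eq:moser}
x_1+kx_2+k^2x_3+\cdots+k^{h-1}x_h.
\end{equation}
S\'ark\"ozy and S\'os \cite{SS} therefore asked for which linear forms the representation function of an infinite set can be eventually constant.

Cilleruelo and Ru\'e \cite{CR} settled the binary case, where only Moser's forms occur. For more variables, Ru\'e \cite{Ru} ruled out certain forms with repeated coefficients, and Ru\'e and Spiegel \cite{RS} ruled out a class that includes all forms with pairwise coprime coefficients greater than $1$. To our knowledge, the problem has remained open for every $h\ge3$, and \eqref{eq:moser} gave the only positive examples recorded in this literature.

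We solve the problem for all $h$. The answer includes many forms besides Moser's, and it is governed by translational tilings of the integers.

\subsection{Notation and Conventions}

We write $\N=\{0,1,2,\dots\}$. Throughout, $h\ge2$ and
\[
L(x_1,\dots,x_h)=u_1x_1+\cdots+u_hx_h,\qquad 1\le u_1\le\cdots\le u_h,\qquad \gcd(u_1,\dots,u_h)=1.
\]
For $A\subseteq\N$, the \emph{representation function} is
\[
r_A(n):=\big|\{(a_1,\dots,a_h)\in A^h: L(a_1,\dots,a_h)=n\}\big|.
\]
A finite set $E\subset\Z$ \emph{tiles} $\Z$ if there is a set $T\subseteq\Z$ such that every integer is $e+t$ for exactly one pair $(e,t)\in E\times T$. We call $L$ a \emph{tiling form} if $u_i=k^{e_i}$ for some integer $k\ge2$ and distinct $e_1,\dots,e_h\in\N$ such that $\{e_1,\dots,e_h\}$ tiles $\Z$.

The letters $\ell,\ell'$ denote primes, $v_\ell$ is the $\ell$-adic valuation, and $e(\theta)=e^{2\pi i\theta}$. A sequence indexed by the positive integers is taken to vanish at all other indices. Implied constants may depend on everything except the variable that tends to a limit.

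\subsection{Main Results}

\subsubsection{Constant counts}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is an infinite set $A\subseteq\N$ for which $r_A$ is eventually constant.
\item[(ii)] There is an infinite set $A\subseteq\N$ for which $r_A$ is eventually periodic.
\item[(iii)] $L$ is a tiling form.
\end{enumerate}
\end{theorem}

For example, $x_1+2x_2+32x_3$ is a tiling form, because $\{0,1,5\}$ tiles $\Z$. Let $A$ consist of the integers whose nonzero binary digits occupy positions in $\{1\}\cup3\N$. Then
\[
\sum_{n\ge0}r_A(n)z^n=\frac{(1+z^2)(1+z^{64})}{1-z},
\]
so every $n\ge66$ has exactly four representations. No infinite set has an eventually constant representation function for $x_1+2x_2+8x_3$, for $x_1+2x_2+3x_3$, or for any form with a repeated coefficient.

Newman \cite{Ne} proved that a set of prime size $h$ tiles $\Z$ exactly when all its nonzero differences have the same $h$-adic valuation. Replacing $k$ by a suitable power of $k$, we obtain the following.

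\begin{corollary}
Let $h$ be prime. Some infinite set has an eventually constant representation function if and only if $u_i=k^{e_i}$, where $k\ge2$ and $e_1,\dots,e_h\in\N$ form a complete residue system modulo $h$.
\end{corollary}

The first half of the proof also constrains counts that grow regularly.

\begin{theorem}\label{thm:quasi}
Suppose that $A\subseteq\N$ is not eventually periodic and that $r_A(n)$ agrees with a quasi-polynomial for all large $n$. Then there are an integer $k\ge2$ and a root of unity $\zeta$ such that
\[
\sum_{\substack{1\le j\le h,\ e\in\Z\\ u_j=k^eu_i}}\zeta^e=0\qquad\text{for every } i.
\]
In particular, every coefficient of $L$ is a proper divisor or a proper multiple of another one.
\end{theorem}

\subsubsection{Bounded counts}

If we ask only that the count stay between two positive constants, many more forms qualify.

\begin{theorem}\label{thm:bounded}
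Let $h=2$ and $L\ne x_1+x_2$. There are a set $A\subseteq\N$ and a constant $C_L$ such that $1\le r_A(n)\le C_L$ for all large $n$.
\end{theorem}

Thus $x_1+x_2$ is the only binary form for which the Erd\H{o}s--Tur\'an conjecture can hold. Our results do not decide that remaining case.

\begin{remark}
Our conventions lose nothing in the problem of S\'ark\"ozy and S\'os. If the coefficients have a common factor and $A$ is infinite, then $r_A$ is zero infinitely often and nonzero infinitely often. Translating $A$ only translates $r_A$, so it does not matter whether $0$ is allowed as an element.
\end{remark}

\subsection{Proof Outline}

The existence statements come from digit constructions. The main work is the implication from (ii) to (iii) in Theorem~\ref{thm:main}.

Put $f(z)=\sum_{a\in A}z^a$. The hypothesis makes $\prod_if(z^{u_i})$ a rational function. As in \cite{CR,RS}, we study $f$ near roots of unity. Those papers derive recurrences among cyclotomic exponents and show that they are inconsistent for particular forms. To treat all forms at once, we determine the structure of $f$ itself.

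First, Galois conjugation lets us divide $f$ by an integer polynomial so as to leave a zero-free product $\prod_n(1-z^n)^{-c_n}$. The exponents $c_n$ are integers, and they vanish unless $n$ is composed of primes from a fixed finite set. With one variable for each of these primes, the $c_n$ are the Taylor coefficients of a rational function $C$.

Second, the size of $f$ forces the denominator of $C$ to have Mahler measure $1$, and hence to be a product of cyclotomic polynomials in monomials. Twisting by Dirichlet characters bounds the poles of $C$ at all torsion points. This yields a partial fraction decomposition, which shows that $c_n$ is supported on finitely many geometric progressions and is eventually periodic along each.

Third, $f$ cannot grow faster at any root of unity than it does at $1$. Combined with the integrality of the $c_n$, this singles out one common ratio $k$. It also shows that the losses in growth at suitable roots of unity are nonnegative integers. These integers form the indicator function of a tiling complement of $\{e_1,\dots,e_h\}$.

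\subsection{Organization}

Section~\ref{sec:prelim} states the classical theorems we use. Section~\ref{sec:constructions} contains the constructions. Sections~\ref{sec:euler}, \ref{sec:poles} and \ref{sec:tiling} carry out the three steps above. Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We use Kronecker's theorem: a nonzero algebraic integer that is not a root of unity has a conjugate of modulus greater than $1$. We also need its counterpart in several variables.

\begin{theorem}[Boyd \cite{Bo}, Smyth \cite{Sm}]\label{thm:boyd}
Let $D\in\Z[X_1,\dots,X_m]$ be nonzero, and suppose that $\log|D|$ has mean zero on the torus $|X_1|=\cdots=|X_m|=1$. Then $D$ is, up to sign, a Laurent monomial times a product of cyclotomic polynomials evaluated at nonconstant Laurent monomials.
\end{theorem}

\begin{theorem}[Gelfond--Schneider; see \cite{Ba}]\label{thm:gs}
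If $\alpha$ and $\beta$ are multiplicatively independent positive rationals, then $\log\alpha/\log\beta$ is transcendental.
\end{theorem}

\begin{theorem}[Chevalley {\cite[Th\'eor\`eme 1]{Ch}}]\label{thm:chevalley}
Let $G$ be a finitely generated subgroup of $\Q^\times$, and let $n,b$ be positive integers. There is a positive integer $a$ coprime to $b$ such that every element of $G$ congruent to $1$ modulo $a$ is the $n$th power of an element of $G$.
\end{theorem}

\begin{corollary}\label{cor:character}
Let $S$ be a finite set of primes, and let $\omega_\ell$ be a root of unity for each $\ell\in S$. There is a primitive Dirichlet character $\chi$ with $\chi(-1)=1$ and $\chi(\ell)=\omega_\ell$ for all $\ell\in S$.
\end{corollary}

\begin{proof}
Let $G$ be generated by $-1$ and $S$. The prescribed values define a character $\omega$ of $G$, of some finite order $n$. Apply Theorem~\ref{thm:chevalley} with $b=\prod_{\ell\in S}\ell$. Then $\omega$ is trivial on the kernel of $G\to(\Z/a\Z)^\times$, so it extends to a Dirichlet character modulo $a$. Let $\chi$ be the primitive character inducing it.
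\end{proof}

\section{Digit Constructions}\label{sec:constructions}

Both constructions start from Moser's idea of restricting digits.

\subsection{Tiling Forms}

We prove that (iii) implies (i) in Theorem~\ref{thm:main}. Let $u_i=k^{e_i}$, and let $T$ be a tiling complement of $\{e_1,\dots,e_h\}$. Since the coefficients have no common factor, $e_1=0$. Put
\[
T^+:=(T\cap\N)\cup\{0,1,\dots,e_h-1\},\qquad \nu(j):=|\{i: j-e_i\in T^+\}|.
\]
For $0\le j<e_h$, the index $i=1$ shows that $\nu(j)\ge1$. For $j\ge e_h$, every $j-e_i$ is nonnegative, so the tiling gives $\nu(j)\ge1$. For $j\ge2e_h$ it gives $\nu(j)=1$.

Let $A$ be the set of integers whose nonzero digits in base $k$ occupy positions in $T^+$. This set is infinite. With $\phi(z)=1+z+\cdots+z^{k-1}$, we have
\[
\sum_{n\ge0}r_A(n)z^n=\prod_{j\ge0}\phi(z^{k^j})^{\nu(j)}=\frac1{1-z}\prod_{0\le j<2e_h}\phi(z^{k^j})^{\nu(j)-1}.
\]
The last product is a polynomial, so $r_A$ is eventually constant. \qed

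\subsection{Binary Forms}

We prove Theorem~\ref{thm:bounded}. Write $L=ux_1+vx_2$, where $v\ge2$, and put $\beta=v^2$. As in \cite{JPSZ}, we restrict the low digits and give the top block more freedom. The point is to choose the top blocks so that their position can be recovered from the value of $L$, up to a bounded ambiguity.

Let $B$ be the set of nonnegative integers whose digits in base $\beta$ are less than $v$, and let $B_j=B\cap[0,\beta^j)$. The numbers $ud+vd'$ with $0\le d,d'<v$ form a complete residue system modulo $\beta$. By induction on $j$, the form $L$ induces a bijection $B_j^2\to\Z/\beta^j\Z$. In particular, $L$ is injective on $B^2$.

Every element of $B-B$ has an expansion in base $\beta$ with digits in $(-v,v)$. If its leading nonzero digit is in position $j$, its absolute value is at least $\beta^j/2$. Since $2v-1<\beta$, the set $B-B$ has density zero. For a large integer $N$, let $F$ be the set of integers $t\in[N,4\beta N]$ such that
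\begin{equation}\label{eq:gap}
|vt-uw|\ge u+v\quad\text{and}\quad|ut-vw|\ge u+v\qquad\text{for all } w\in B-B.
\end{equation}
Then $F$ omits only $o(N)$ integers of that interval.

Suppose that $\frac32N\le n'/(u+v)\le2\beta N$. The equation $ut+vt'=n'$ has at least $N/v-1$ solutions with both unknowns within $N/2$ of $n'/(u+v)$. Each omitted integer spoils at most two of them. We may therefore fix $N\ge2$ so that every such $n'$ lies in $uF+vF$. Define
\[
A:=\bigcup_{j\ge0}(B_j+\beta^jF).
\]

Given a large $n$, choose $j$ with $2(u+v)N\le n/\beta^j<2\beta(u+v)N$. Choose $x,y\in B_j$ with $ux+vy\equiv n\pmod{\beta^j}$. Then $n'=(n-ux-vy)/\beta^j$ lies in $uF+vF$, so $r_A(n)\ge1$.

For the upper bound, fix for each element of $A$ one expression $x+\beta^jt$ with $x\in B_j$ and $t\in F$. Call $j$ its \emph{level} and $t$ its \emph{top}. An element of level $j$ lies in $[N\beta^j,(4\beta N+1)\beta^j)$. Hence, in a solution of $ua+va'=n$, the larger of the two levels has $O(1)$ possible values. We count the solutions in which $a$ has the larger level; the other case is the same, using the second inequality in \eqref{eq:gap}.

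Fix the level and top of $a$. As $L$ is injective on $B^2$, the level and top of $a'$ then determine the solution. It remains to show that the level of $a'$ takes $O(1)$ values. Suppose that $(a_1,a_1')$ and $(a_2,a_2')$ are two solutions, and that the levels $j_1,j_2$ of $a_1',a_2'$ satisfy $\beta^{j_2-j_1}\ge4\beta N+1$. Then $a_1'<\beta^{j_2}$, so the top $t$ of $a_2'$ satisfies
\[
|a_2'-a_1'-\beta^{j_2}t|<\beta^{j_2}.
\]
Moreover, $a_1-a_2$ is a difference of two elements of $B$. Discarding their lowest $j_2$ digits gives $w\in B-B$ with
\[
|a_1-a_2-\beta^{j_2}w|<\beta^{j_2}.
\]
Since $u(a_1-a_2)=v(a_2'-a_1')$, we get $|vt-uw|<u+v$, contrary to \eqref{eq:gap}. \qed

\section{Reduction to a Zero-Free Product}\label{sec:euler}

From now on, $A$ is infinite and $r_A$ is eventually a quasi-polynomial. After a translation, $0\in A$. Put $f(z)=\sum_{a\in A}z^a$. For some positive integers $p,J$ we have
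\begin{equation}\label{eq:functional}
R(z):=\prod_{i=1}^hf(z^{u_i})=\frac{P(z)}{(1-z^p)^J},\qquad P\in\Z[z],\quad P(0)=1.
\end{equation}
Since $A$ is infinite, $R$ has a pole at $1$, of some order $d\ge1$. If $r_A$ is eventually periodic, then $d=1$. The inequalities $f(e^{-u_ht})^h\le R(e^{-t})\le f(e^{-u_1t})^h$ give
\begin{equation}\label{eq:size}
f(e^{-t})\asymp t^{-d/h}\qquad(0<t\le1).
\end{equation}

\subsection{Removing the Zeros}

\begin{lemma}\label{lem:zeros}
There is $Q\in\Z[z]$, with $Q(0)=1$ and with no root of unity among its zeros, such that $g:=f/Q$ is holomorphic and zero-free in $|z|<1$ and
\begin{equation}\label{eq:g}
\prod_{i=1}^hg(z^{u_i})=\prod_{n\ge1}(1-z^n)^{-q_n}.
\end{equation}
Here the $q_n$ are integers, only finitely many are nonzero, and $\sum_nq_n=d$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of nonzero algebraic numbers that are not roots of unity. For a finitely supported function $m:\mathcal U\to\Z$, define
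\[
(\mathcal Lm)(w):=\sum_{i=1}^hm(w^{u_i}),\qquad\text{and put}\quad \pi(w):=\ord_wP.
\]
We claim that $\mathcal Lm=\pi$ has a unique finitely supported solution, and that it is nonnegative. Call $w,w'\in\mathcal U$ equivalent if $w^b=(w')^a$ for some positive integers $a,b$. The equation splits into one equation on each equivalence class.

For uniqueness, suppose that $m$ is not identically zero on the class of $w_0$. Assign to $w$ the rank $a/b$ when $w^b=w_0^a$; this is well defined because $w_0$ is not a root of unity. Take $\alpha$ of largest rank with $m(\alpha)\ne0$, and take $w$ with $w^{u_1}=\alpha$. Then $(\mathcal Lm)(w)=|\{i:u_i=u_1\}|\,m(\alpha)\ne0$. So $\mathcal L$ is injective on each class.

For existence, first consider a class contained in the open unit disc. By \eqref{eq:functional}, the function $m(w)=\ord_wf$ is a solution there. It has finite support, since the $u_1$th roots of any zero of $f$ are zeros of $P$.

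Next consider any class containing a zero $w$ of $P$. As $P(0)=1$, the number $1/w$ is an algebraic integer. By Kronecker's theorem, some automorphism $\sigma$ of $\overline\Q$ carries $w$, and hence its whole class, into the open unit disc. Since $\pi\circ\sigma=\pi$, composing the solution on the image class with $\sigma$ gives a nonnegative solution on the class of $w$. On all remaining classes take $m=0$. This proves the claim.

By uniqueness, $m$ is Galois invariant and equals $\ord_wf$ inside the disc. If $m(\alpha)>0$, then $\alpha$ is a power of a zero of $P$, so $1/\alpha$ is an algebraic integer. Therefore
\[
Q(z):=\prod_{\alpha\in\mathcal U}(1-z/\alpha)^{m(\alpha)}
\]
lies in $\Z[z]$, and $g=f/Q$ is holomorphic and zero-free in the disc.

Finally, $\prod_ig(z^{u_i})=R(z)/\prod_iQ(z^{u_i})$ is a rational function over $\Q$. It equals $1$ at the origin, and its zeros and poles in $\C$ are roots of unity. It therefore has the form \eqref{eq:g}. Its pole at $1$ has order $d$, so $\sum_nq_n=d$.
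\end{proof}

\subsection{Growth Estimates}

Since $g\in1+z\Z[[z]]$, there are unique integers $c_n$ and rationals $b_n$ with
\[
g(z)=\prod_{n\ge1}(1-z^n)^{-c_n},\qquad \log g(z)=\sum_{n\ge1}b_nz^n,\qquad b_n=\sum_{mj=n}\frac{c_m}j.
\]
The series for $\log g$ converges in the whole unit disc, because $g$ has no zeros there.

\begin{lemma}\label{lem:growth}
For each root of unity $\zeta$ and $0<t\le1$,
\begin{align}
\log|g(\zeta e^{-t})|&\le\frac dh\log\frac1t+O(1),\label{eq:upper}\\
\log|g(\zeta e^{-t})|&=O\Big(\log\frac2t\Big).\label{eq:twosided}
\end{align}
Moreover, $c_n=O(\log^2(2n))$.
\end{lemma}

\begin{proof}
We have $|f(\zeta e^{-t})|\le f(e^{-t})$ and $Q(\zeta)\ne0$, so \eqref{eq:upper} follows from \eqref{eq:size}. Now choose $\xi$ with $\xi^{u_1}=\zeta$, and evaluate \eqref{eq:g} at $z=\xi e^{-t/u_1}$. The logarithm of the modulus of the right side is $O(\log(2/t))$. Bounding the factors with $i\ge2$ by \eqref{eq:upper} gives the lower bound in \eqref{eq:twosided}.

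For the last assertion, let $U(\theta)=\log|g(e^{-1/n}e(\theta))|$. This function has mean zero on $[0,1]$. The mean of $\big|\log|Q(e^{-1/n}e(\theta))|\big|$ is bounded uniformly in $n$. By \eqref{eq:size}, the positive part of $U$ therefore has mean $O(\log(2n))$, and hence so does $|U|$. Since
\[
e^{-1}b_n=2\int_0^1U(\theta)e(-n\theta)\,d\theta,
\]
we get $b_n=O(\log(2n))$. M\"obius inversion gives $c_n=\sum_{mj=n}b_m\mu(j)/j=O(\log^2(2n))$.
\end{proof}

\subsection{Passing to Several Variables}

Comparing exponents in \eqref{eq:g} gives
\begin{equation}\label{eq:recurrence}
\sum_{i=1}^hc_{n/u_i}=q_n\qquad(n\ge1).
\end{equation}
Let $S$ be a nonempty finite set of primes containing the prime factors of every $u_i$ and of every $n$ with $q_n\ne0$. Then $c_n=0$ whenever $n$ has a prime factor outside $S$. Indeed, if $n$ were the least counterexample, then \eqref{eq:recurrence} at $u_1n$ would read $|\{i:u_i=u_1\}|\,c_n=0$.

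Introduce variables $X=(X_\ell)_{\ell\in S}$. For a positive rational $n$ composed of primes in $S$, write $[n]:=\prod_{\ell\in S}X_\ell^{v_\ell(n)}$. Define
\[
M:=\sum_{i=1}^h[u_i],\qquad q:=\sum_nq_n[n],\qquad C:=\sum_nc_n[n].
\]
Then $M,q\in\Z[X]$ and $C\in\Z[[X]]$, and \eqref{eq:recurrence} becomes
\begin{equation}\label{eq:MC}
MC=q,\qquad\text{with}\quad M(\mathbf 1)=h,\quad q(\mathbf 1)=d,
\end{equation}
where $\mathbf 1=(1,\dots,1)$. By Lemma~\ref{lem:growth}, $C$ converges absolutely on the open unit polydisc. In particular, $\sum_n|c_n|n^{-s}<\infty$ for all $s>0$. For every bounded sequence $\psi$ and every $s>0$, termwise integration then gives
\begin{equation}\label{eq:mellin}
\int_0^\infty\Big(\sum_nb_n\psi(n)e^{-nt}\Big)t^{s-1}\,dt=\Gamma(s)\sum_m\frac{c_m}{m^s}\sum_{j\ge1}\frac{\psi(mj)}{j^{1+s}}.
\end{equation}
In using this identity, we note that the range $t\ge1$ contributes $O(1)$ as $s\to0^+$, and that $\int_0^1\log(1/t)\,t^{s-1}\,dt=s^{-2}$.

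\section{The Poles of the Exponent Series}\label{sec:poles}

By \eqref{eq:MC}, we may write
\begin{equation}\label{eq:lowest}
M=DW,\qquad q=VW,\qquad C=V/D,
\end{equation}
where $D,V,W\in\Z[X]$ and $D,V$ are coprime in $\Z[X]$. They are then also coprime in $\C[X]$.

\subsection{The Denominator}

\begin{proposition}\label{prop:denominator}
There is a finite set $K$ of integers $k\ge2$, none of them a perfect power, such that
\[
D=\pm\prod_{k\in K}D_k([k]),
\]
where each $D_k$ is a nonempty product of cyclotomic polynomials.
\end{proposition}

\begin{proof}
First, $D$ has no zero in the open unit polydisc. Otherwise some irreducible factor $D_0\in\C[X]$ of $D$ would vanish there. Then $V=DC$ would vanish on a nonempty relatively open part of the irreducible hypersurface $D_0=0$, and $D_0$ would divide $V$. In particular, $D(0)\ne0$.

Next we show that $D(0)=\pm1$, following the usual proof of Fatou's lemma. No rational prime divides $D$, as it would also divide $V=DC$. Let $\mathcal O=\Z[X]$ and let $y$ be a new variable. The substitution $X\mapsto yX$ is an automorphism of $\Q[X,y^{\pm1}]$, and $y$ does not divide $D(yX)$. So $D(yX)$ and $V(yX)$ are coprime. Hence there are $\alpha,\beta\in\mathcal O[y]$ and a nonzero $\Delta\in\mathcal O$ with
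\[
\Delta=\alpha D(yX)+\beta V(yX)=D(yX)\,G,\qquad G:=\alpha+\beta\,C(yX)\in\mathcal O[[y]].
\]
A prime element $\varpi$ of $\mathcal O$ cannot divide $D(yX)$, since it would divide the nonzero integer $D(0)$ and so be a rational prime dividing $D$. As $(\mathcal O/\varpi)[[y]]$ is a domain, every prime factor of $\Delta$ divides $G$. Cancelling these factors one at a time shows that $D(yX)$ is a unit of $\mathcal O[[y]]$. Thus $D(0)=\pm1$.

For each $X$ on the unit torus, the polynomial $y\mapsto D(yX)$ has no zero in $|y|<1$. By Jensen's formula, $\log|D(yX)|$ has mean $\log|D(0)|=0$ on $|y|=1$. Averaging over $X$ shows that Theorem~\ref{thm:boyd} applies.

A cyclotomic polynomial evaluated at a power of a variable is a product of cyclotomic polynomials in that variable. We may therefore take the monomials in Theorem~\ref{thm:boyd} to have primitive exponent vectors. None of these vectors has entries of both signs, since the corresponding factor would vanish inside the polydisc. After inverting if necessary, each monomial is $[k]$ for an integer $k\ge2$ that is not a perfect power. The remaining monomial factor is trivial, because $D$ is a polynomial with $D(0)\ne0$.
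\end{proof}

Distinct elements of $K$ are multiplicatively independent. For $k\in K$, put two coefficients of $L$ in the same \emph{$k$-class} if their ratio lies in $k^\Z$. Then
\[
M=\sum_w[w]\,M_w([k]),
\]
where $w$ runs over the least coefficients of the classes and $M_w\in\Z[y]$. The value $M_w(1)$ is the number of indices $i$ with $u_i$ in the class of $w$. The Laurent ring $\Z[X^{\pm1}]$ is a free module over $\Z[[k]^{\pm1}]$, with a basis containing these monomials $[w]$. Since $D_k([k])$ divides $M$ and $D_k(0)=\pm1$, it follows that
\begin{equation}\label{eq:classes}
D_k\text{ divides }M_w\text{ in }\Z[y]\text{ for every class.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
If $K$ is empty, then $C$ is a polynomial, so $g$ and $f$ are rational. The indicator sequence of $A$ then satisfies a linear recurrence and takes only two values, so it is eventually periodic. Hence $K$ is nonempty. Take $k\in K$ and a root $\zeta$ of $D_k$, and apply \eqref{eq:classes}.
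\end{proof}

\emph{For the rest of the proof we assume that $r_A$ is eventually periodic, so that $d=1$.} Evaluating \eqref{eq:lowest} at $\mathbf 1$ gives $W(\mathbf 1)=\pm1$ and $D(\mathbf 1)=\pm h$. So $1$ is not a root of any $D_k$, and the positive integers $h_k:=D_k(1)$ satisfy
\begin{equation}\label{eq:product}
\prod_{k\in K}h_k=h.
\end{equation}

\subsection{Torsion Points}

A \emph{torsion point} is a point of $(\C^\times)^S$ whose coordinates are roots of unity.

\begin{lemma}\label{lem:simple}
For every torsion point $\omega$, we have $C\big((\omega_\ell\ell^{-s})_{\ell\in S}\big)=O(1/s)$ as $s\to0^+$.
\end{lemma}

\begin{proof}
Take $\chi$ from Corollary~\ref{cor:character}, and let $a$ be its conductor. The Gauss sum $\mathfrak g=\sum_{j\bmod a}\overline\chi(j)e(j/a)$ is nonzero, and
\[
\mathfrak g\sum_nb_n\chi(n)e^{-nt}=\sum_{j\bmod a}\overline\chi(j)\log g\big(e(j/a)e^{-t}\big)=\sum_{j\bmod a}\overline\chi(j)\log\big|g\big(e(j/a)e^{-t}\big)\big|.
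\]
The second equality comes from pairing $j$ with $-j$, since $\chi$ is even and the $b_n$ are real. By \eqref{eq:twosided}, the right side is $O(\log(2/t))$ for $t\le1$. Now \eqref{eq:mellin} with $\psi=\chi$ yields
\[
\Gamma(s)\Big(\sum_{j\ge1}\frac{\chi(j)}{j^{1+s}}\Big)\,C\big((\omega_\ell\ell^{-s})_{\ell\in S}\big)=O(s^{-2}).
\]
We have $\Gamma(s)\sim1/s$. The middle factor stays away from zero, by Dirichlet's nonvanishing theorem if $\chi$ is nontrivial, and trivially otherwise.
\end{proof}

Rational functions of several variables do not usually have partial fraction decompositions. Lemma~\ref{lem:simple} forces $C$ to have one.

\begin{proposition}\label{prop:fractions}
Each $D_k$ is squarefree, and there are Laurent polynomials $p_0,p_{k,\zeta}\in\C[X^{\pm1}]$ such that
\begin{equation}\label{eq:fractions}
C=p_0+\sum_{k\in K}\ \sum_{\zeta:\,D_k(\zeta)=0}\frac{p_{k,\zeta}}{[k]-\zeta}.
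\end{equation}
\end{proposition}

\begin{proof}
The irreducible factors of $D$ in $\C[X^{\pm1}]$ are the binomials $[k]-\zeta$ with $D_k(\zeta)=0$. Fix one, and let $\mathcal H\subset(\C^\times)^S$ be its zero set. The exponent vector of $[k]$ extends to a basis of $\Z^S$. This gives monomial coordinates $Y_1=[k],Y_2,Y_3,\dots$, in which $\mathcal H=\{Y_1=\zeta\}$. We will use twice the fact that a nonzero Laurent polynomial cannot vanish at every torsion point.

Choose a torsion point of $\mathcal H$ at which neither $V$ nor any other irreducible factor of $D$ vanishes. Along the curve of Lemma~\ref{lem:simple} through this point, $[k]-\zeta=\zeta(k^{-s}-1)$ has size $\asymp s$. The lemma shows that this factor occurs in $D$ only once. So $D$ is squarefree.

We claim that the restriction of $([k]-\zeta)C$ to $\mathcal H$ is a Laurent polynomial in $Y_2,Y_3,\dots$. Its denominator is the product of the restrictions of the other factors $[k']-\zeta'$. Those with $k'=k$ restrict to nonzero constants. If $k'\ne k$, we can choose the coordinates so that $[k']$ is a monomial in $Y_1,Y_2$ that involves $Y_2$. The restriction of $[k']-\zeta'$ is then a unit times a product of distinct factors $Y_2-\xi$, with $\xi$ a root of unity. We must show that each such factor cancels.

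Let $Z=\{Y_1=\zeta,\ Y_2=\xi\}$, and let $j$ be the number of irreducible factors of $D$ that vanish identically on $Z$. Each of them is a binomial in $Y_1,Y_2$ alone. Apart from $[k]-\zeta$, each restricts on $\mathcal H$ to a function with a simple zero along $Z$. So $Y_2-\xi$ occurs in the denominator exactly $j-1$ times. Expand $V$ around $Z$ as
\[
V=\sum_{a,b\ge0}V_{ab}(Y_3,\dots)\,(Y_1-\zeta)^a(Y_2-\xi)^b.
\]
The $V_{ab}$ are Laurent polynomials with algebraic coefficients. Let $m$ be the least value of $a+b$ with $V_{ab}\ne0$. It suffices to prove that $m\ge j-1$.

Choose a torsion point $\omega\in Z$ at which some $V_{ab}$ with $a+b=m$ is nonzero, and at which only the $j$ factors above vanish. Write $Y_2=[\kappa]$, so that $k$ and $\kappa$ are multiplicatively independent positive rationals. Along the curve of Lemma~\ref{lem:simple} through $\omega$, we have $Y_1=\zeta k^{-s}$ and $Y_2=\xi\kappa^{-s}$. Therefore $|D|\asymp s^j$ and
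\[
V=(-s)^m\sum_{a+b=m}V_{ab}(\omega)(\zeta\log k)^a(\xi\log\kappa)^b+O(s^{m+1}).
\]
The sum is a nonzero binary form with algebraic coefficients, evaluated at $(\log k,\log\kappa)$. By Theorem~\ref{thm:gs} it does not vanish. Thus $|C|\asymp s^{m-j}$, and Lemma~\ref{lem:simple} gives $m\ge j-1$. This proves the claim.

Let $p_{k,\zeta}$ be the Laurent polynomial given by the claim. The difference between $C$ and the double sum in \eqref{eq:fractions} can be written with denominator $D$, and its numerator then vanishes on every $\mathcal H$. As $D$ is squarefree, this difference is a Laurent polynomial.
\end{proof}

\subsection{Decomposition into Rays}

A \emph{ray} is a set $\rho=\{w_\rho k_\rho^j:j\in\N\}$, where $w_\rho$ is a positive integer and $k_\rho\in K$.

\begin{corollary}\label{cor:rays}
There are finitely many pairwise disjoint rays such that $c_n=0$ for all but finitely many $n$ outside their union. On each of these rays $\rho$, the integers $c_\rho(j):=c_{w_\rho k_\rho^j}$ satisfy
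\begin{equation}\label{eq:periodic}
c_\rho(j)=\sum_{\zeta:\,D_{k_\rho}(\zeta)=0}\lambda_{\rho,\zeta}\,\zeta^{-j}\qquad(j\in\N)
\end{equation}
for some constants $\lambda_{\rho,\zeta}\in\C$.
\end{corollary}

\begin{proof}
In \eqref{eq:fractions}, expand $1/([k]-\zeta)=-\sum_{j\ge0}\zeta^{-j-1}[k^j]$. The terms belonging to $k$ are supported on finitely many cosets of $k^\Z$ in the positive rationals. On each coset, their coefficients vanish far enough in the negative direction and have the form \eqref{eq:periodic} far enough in the positive direction. Discard the cosets on which this expression is identically zero. Cosets belonging to different $k$ meet at most once. We may therefore start a ray in each remaining coset beyond all these intersections and beyond the support of $p_0$, at a point where the coefficient is nonzero. That point is a positive integer, because $C$ is a power series.
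\end{proof}

\section{Positivity and Tiling}\label{sec:tiling}

\subsection{Tail Sums}

For a ray $\rho$ and $j\in\N$, define
\[
\tau_\rho(j):=\lim_{y\to1^-}\sum_{i\ge j}c_\rho(i)y^i=\sum_\zeta\frac{\lambda_{\rho,\zeta}\,\zeta^{-j}}{1-\zeta^{-1}}.
\]
The limit exists because no $\zeta$ in \eqref{eq:periodic} equals $1$. The formula extends $\tau_\rho$ to a real periodic function on $\Z$ with mean zero. Its values are all congruent modulo $1$, since $\tau_\rho(j)-\tau_\rho(j+1)=c_\rho(j)$.

By \eqref{eq:periodic}, the series $D_{k_\rho}(y)\sum_jc_\rho(j)y^j$ is a polynomial, and its coefficients are integers. Setting $y=1$ gives $h_{k_\rho}\tau_\rho(0)\in\Z$. Hence
\[
\gamma_k:=\sum_{\rho:\,k_\rho=k}\tau_\rho(0)\bmod1
\]
is an element of $\Q/\Z$ whose order divides $h_k$.

\begin{lemma}\label{lem:orders}
We have $\sum_{k\in K}\gamma_k=1/h$ in $\Q/\Z$. For every $K'\subseteq K$, the element $\sum_{k\in K'}\gamma_k$ has order $\prod_{k\in K'}h_k$.
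\end{lemma}

\begin{proof}
By \eqref{eq:MC}, $\sum_nc_nn^{-s}\to1/h$ as $s\to0^+$. By Corollary~\ref{cor:rays}, the same limit is $\sum_\rho\tau_\rho(0)$ plus an integer. This proves the first assertion. It follows that $h=\prod_kh_k$ divides the least common multiple of the orders of the $\gamma_k$. So the $h_k$ are pairwise coprime and each $\gamma_k$ has order exactly $h_k$, which gives the second assertion.
\end{proof}

The next lemma expresses the fact that $f$ grows fastest at $z=1$.

\begin{lemma}\label{lem:positivity}
For every $n\ge1$, the limit
\[
\eta(n):=\lim_{s\to0^+}\sum_{m:\,n\mid m}\frac{c_m}{m^s}
\]
exists, and $\eta(n)\le1/h$.
\end{lemma}

\begin{proof}
Along each ray, $\gcd(m,n)$ is eventually constant. So for each divisor $n'$ of $n$, the sum of $c_mm^{-s}$ over those $m$ with $\gcd(m,n)=n'$ has a finite limit as $s\to0^+$. In particular, $\eta(n)$ exists.

Let $\psi(m)$ be the average of $\zeta^m$ over the primitive $n$th roots of unity $\zeta$. Then $\sum_mb_m\psi(m)e^{-mt}$ is the average of $\log|g(\zeta e^{-t})|$. By \eqref{eq:upper}, the left side of \eqref{eq:mellin} is at most $h^{-1}s^{-2}+O(s^{-1})$.

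On the right side, the inner sum $\sum_j\psi(mj)j^{-1-s}$ depends on $m$ only through $\gcd(m,n)$. If $n\mid m$, it is asymptotic to $1/s$. Otherwise it is an average of sums $\sum_j\xi^jj^{-1-s}$ over roots of unity $\xi\ne1$, and so it is bounded. The right side is therefore $(\eta(n)+o(1))s^{-2}$, and the lemma follows.
\end{proof}

If $n$ exceeds all the exceptional indices in Corollary~\ref{cor:rays}, then
\begin{equation}\label{eq:eta}
\eta(n)=\sum_\rho\tau_\rho\big(j_\rho(n)\big).
\end{equation}
Here the sum runs over the rays containing a multiple of $n$, and $j_\rho(n)$ is the least $j$ with $n\mid w_\rho k_\rho^j$.

For a prime $\ell$ and a set $K'\subseteq K$ of multiples of $\ell$, define
\[
\eta_{\ell,K'}(a):=\sum_{\rho:\,k_\rho\in K'}\tau_\rho\left(\left\lceil\frac{a-v_\ell(w_\rho)}{v_\ell(k_\rho)}\right\rceil\right)\qquad(a\in\Z).
\]
This function is periodic with mean zero, and all its values are congruent to $\sum_{k\in K'}\gamma_k$ modulo $1$. If $K_\ell$ is the set of all multiples of $\ell$ in $K$, then \eqref{eq:eta} gives
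\begin{equation}\label{eq:primepower}
\eta(\ell^a)=\eta_{\ell,K_\ell}(a)\qquad\text{for all large }a.
\end{equation}

\subsection{A Single Base}

\begin{proposition}\label{prop:single}
There is $k\in K$ with $h_k=h$.
\end{proposition}

\begin{proof}
Otherwise, by \eqref{eq:product}, there are distinct $k,k'\in K$ with $h_k,h_{k'}>1$. We first make an observation. Suppose that $K'\subseteq K_\ell$ contains $k$ but not $k'$. By Lemma~\ref{lem:orders}, every value of $\eta_{\ell,K'}$ has the same reduced denominator $h'$, with $1<h'<h$. This function has mean zero and never vanishes, so it takes a positive value. Hence
\begin{equation}\label{eq:toolarge}
\max_a\eta_{\ell,K'}(a)\ge\frac1{h'}>\frac1h.
\end{equation}

\emph{Case 1: some prime $\ell$ divides exactly one of $k,k'$.} We may assume that it divides $k$. Then \eqref{eq:toolarge} with $K'=K_\ell$, together with \eqref{eq:primepower}, contradicts Lemma~\ref{lem:positivity}.

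\emph{Case 2: $k$ and $k'$ have the same prime factors.} Since they are multiplicatively independent, there are distinct primes $\ell,\ell'$ dividing both, and an irrational $\theta$, such that
\[
\frac{v_\ell(k)}{v_{\ell'}(k)}<\theta<\frac{v_\ell(k')}{v_{\ell'}(k')}.
\]
Split $K_\ell\cap K_{\ell'}$ into the set $K'$ on which $v_\ell/v_{\ell'}<\theta$ and the set $K''$ on which $v_\ell/v_{\ell'}>\theta$. Let $n=\ell^a(\ell')^b$, where $a,b\to\infty$ and $a/b\to\theta$. Eventually, only rays with $k_\rho\in K'\cup K''$ contain a multiple of $n$, and for these
\[
j_\rho(n)=\max\left\{\left\lceil\frac{a-v_\ell(w_\rho)}{v_\ell(k_\rho)}\right\rceil,\left\lceil\frac{b-v_{\ell'}(w_\rho)}{v_{\ell'}(k_\rho)}\right\rceil\right\}.
\]
The first entry is eventually the larger when $k_\rho\in K'$, and the second when $k_\rho\in K''$. Thus \eqref{eq:eta} becomes
\[
\eta(n)=\eta_{\ell,K'}(a)+\eta_{\ell',K''}(b).
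\]
We may keep $a$ and $b$ in residue classes that maximize these two periodic functions. The first maximum exceeds $1/h$ by \eqref{eq:toolarge}, and the second is nonnegative. This again contradicts Lemma~\ref{lem:positivity}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We showed in Section~\ref{sec:constructions} that (iii) implies (i), and (i) clearly implies (ii). Assume (ii), and take $k$ from Proposition~\ref{prop:single}.

By \eqref{eq:classes}, $h=D_k(1)$ divides the size $M_w(1)$ of every $k$-class. These sizes add up to $h$, so there is only one class. Hence $u_i=u_1k^{e_i}$ with $e_i\in\N$. As the coefficients have no common factor, $u_1=1$.

Choose a prime $\ell\mid k$, and let $v=v_\ell(k)$. Define a periodic function on $\Z$ by
\[
\sigma(j):=\frac1h-\eta_{\ell,K_\ell}(vj).
\]
By Lemma~\ref{lem:orders}, $\gamma_k=1/h$ and $\gamma_{k'}=0$ for $k'\ne k$. So $\sigma$ takes integer values. By \eqref{eq:primepower}, Lemma~\ref{lem:positivity} and periodicity, these values are nonnegative.

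Now let $j$ be large. Multiply \eqref{eq:recurrence} by $n^{-s}$ and sum over the multiples $n$ of $\ell^{vj}$. All the corresponding $q_n$ vanish. Also, $\ell^{vj}$ divides $u_im$ exactly when $\ell^{v(j-e_i)}$ divides $m$. Letting $s\to0^+$, we obtain $\sum_i\eta(\ell^{v(j-e_i)})=0$, that is,
\[
\sum_{i=1}^h\sigma(j-e_i)=1.
\]
By periodicity this holds for every $j\in\Z$. Since $\sigma$ takes nonnegative integer values, it is the indicator function of a nonempty set $T$, and every integer equals $e_i+t$ for exactly one pair $(i,t)$ with $t\in T$. In particular, the $e_i$ are distinct and $\{e_1,\dots,e_h\}$ tiles $\Z$. So $L$ is a tiling form. \qed

\section{Future Directions}\label{sec:future}

\subsection{The Size of the Fluctuations}

For a tiling form, Theorem~\ref{thm:main} gives a set with $\sum_{n\le N}r_A(n)=cN+O(1)$ and $c>0$. Does every other form obey an Erd\H{o}s--Fuchs theorem, so that the error must infinitely often exceed a fixed power of $N$? Our proof relies on the exact identity \eqref{eq:functional} and gives no such bound.

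\subsection{Bounded Counts in More Variables}

Theorem~\ref{thm:bounded} uses the fact that some prime divides one coefficient and not the other. For $h\ge3$, it is natural to ask whether $1\le r_A(n)\le C_L$ is attainable whenever the valuations $v_\ell(u_1),\dots,v_\ell(u_h)$ at one prime are distinct and tile $\Z$. The form $x_1+2x_2+3x_3$ has no such prime, and we do not know the answer for it.

\subsection{Classifying the Sets}

Under the hypothesis of Theorem~\ref{thm:main}(ii), $M$ is a polynomial in $[k]$, so $K=\{k\}$. It follows that $f(z)/f(z^{k^m})$ is a rational function for some $m\ge1$. It would be interesting to turn this functional equation into an explicit description of all sets whose representation function is eventually constant.

\end{document}
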